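# Sharp life span for systems of quasilinear wave equations in two and three space dimensions

Claude

*Autonomous unpublished manuscript*

2010 *Mathematics Subject Classification*. Primary 35L72; Secondary 35L15, 35L52.

**Abstract.** We estimate the life span of small solutions to symmetric systems $\square u=F(u,\partial u,\partial^2u)$ whose nonlinearity contains $u$ itself. In three dimensions, if $F$ is quadratic and $F(u,0,0)=O(|u|^3)$, solutions of size $\varepsilon$ exist up to time $\exp(c/\varepsilon)$. Lindblad proved this for a single equation, while the bound available for systems was $\exp(c\varepsilon^{-1/3})$. In two dimensions, with $F$ cubic, we obtain $\exp(c\varepsilon^{-2})$ if $F(u,0,0)=O(|u|^5)$ and $c\varepsilon^{-18}$ if $F(u,0,0)=O(|u|^4)$. All three bounds are optimal.

## 1. Introduction

This paper concerns the system
$$
\square u_i=F_i(u,\partial u,\partial^2u):=\sum_{j=1}^m\sum_{\alpha,\beta=0}^n h_{ij}^{\alpha\beta}(u,\partial u)\,\partial_\alpha\partial_\beta u_j+G_i(u,\partial u),\qquad 1\le i\le m, \tag{1.1}
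$$
for an $\mathbb R^m$-valued function $u$ on $[0,T)\times\mathbb R^n$, where $n=2$ or $3$ and $\partial=(\partial_t,\nabla)$. The initial data are
$$
u(0,x)=\varepsilon f(x),\qquad \partial_tu(0,x)=\varepsilon g(x),\qquad f,g\in C_0^\infty(\mathbb R^n;\mathbb R^m). \tag{1.2}
$$
Put $\nu=(n-1)/2$ and $k=(n+1)/(n-1)$, so that $k=2$ for $n=3$ and $k=3$ for $n=2$. The functions $h$ and $G$ are smooth near the origin, and we always assume
$$
h_{ij}^{\alpha\beta}=h_{ji}^{\alpha\beta}=h_{ij}^{\beta\alpha},\qquad h=O\big((|u|+|\partial u|)^{k-1}\big),\qquad G=O\big((|u|+|\partial u|)^{k}\big). \tag{1.3}
$$
Our question is how fast the life span $T_\varepsilon$ of the smooth solution grows as $\varepsilon\to0$.

When $F$ does not depend on $u$ itself, one has the almost global bound $T_\varepsilon\ge\exp(c\varepsilon^{1-k})$; see [8], [10], [11]. When it does, the answer is known for a single equation ($m=1$). For $n=3$, Lindblad [14] showed that the same bound holds if $G(u,0)=O(|u|^3)$. For $n=2$, Li and Zhou [13] showed that it holds if $G(u,0)=O(|u|^5)$, and Katayama [9] obtained $T_\varepsilon\ge c\varepsilon^{-18}$ if $G(u,0)=O(|u|^4)$.

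The scalar theory rests on identities such as
$$
u\,\partial u=\tfrac12\partial(u^2),\qquad u^2\partial u=\tfrac13\partial(u^3), \tag{1.4}
$$
which put the most dangerous terms in divergence form. There is no such identity for $u_1\partial u_2$. In four dimensions this obstacle was overcome by Metcalfe and Morgan [17]. In three dimensions, Metcalfe and Rhoads [18] proved $T_\varepsilon\ge\exp(c\varepsilon^{-1/3})$ for systems with $G(u,0)=O(|u|^3)$. To our knowledge it has remained open whether Lindblad's bound holds for systems, and the two-dimensional results have not been extended to systems either.

Our approach comes from the work of Hidano and Yokoyama [6] on $\square u=|v|^q$, $\square v=|\partial_tu|^p$, which develops the "combined effect" of [4], [5]. A free wave is concentrated near the light cone. Through a derivative nonlinearity it creates a second wave, which is of higher order in $\varepsilon$ but fills the interior of the cone and decays slowly there. In [6] this wave is detected by the growth of $\int v\,dx$, and it is controlled by letting an $\dot H^{1/4}$ norm grow in time.

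The same wave appears when (1.4) fails. Let $n=3$ and consider
$$
\square u_1=\square u_2=0,\qquad \square u_3=u_1\partial_tu_2-u_2\partial_tu_1,
$$
with $f_1=g_2=\varphi\neq0$ and all other data zero. The integral of the last right-hand side is conserved, so $\int u_3\,dx=\frac12\varepsilon^2\|\varphi\|_{L^2}^2t^2$. Hence $\|u_3(t)\|_{L^2}\ge c\varepsilon^2t^{1/2}$ for $t\ge1$. The source $\partial(u_1^2)$ would produce at most logarithmic growth. Our first theorem says that the interior wave nevertheless does not change the order of $\log T_\varepsilon$.

**Theorem 1.1.** *Let $n=2$ or $3$. Assume (1.3) and*
$$
G(u,0)=O(|u|^{2k-1}). \tag{1.5}
$$
*Then there are $c,\varepsilon_0>0$, depending on $F,f,g$, such that for $0<\varepsilon<\varepsilon_0$*
$$
T_\varepsilon\ge\exp(c\varepsilon^{-1})\quad(n=3),\qquad T_\varepsilon\ge\exp(c\varepsilon^{-2})\quad(n=2).
$$

These bounds are optimal, since $\square u=(\partial_tu)^k$ has solutions with $T_\varepsilon\le\exp(C\varepsilon^{1-k})$; see [20], [21]. Nor can (1.5) be weakened. For $\square u=u^2$ with $n=3$ the life span is of order $\varepsilon^{-2}$ [15]. For $\square u=u(\partial_tu)^2+u^4$ with $n=2$ it can be of order $\varepsilon^{-18}$ [4]. The last example shows that our second result is also optimal.

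**Theorem 1.2.** *Let $n=2$. Assume (1.3) and $G(u,0)=O(|u|^4)$. Then there are $c,\varepsilon_0>0$, depending on $F,f,g$, such that $T_\varepsilon\ge c\varepsilon^{-18}$ for $0<\varepsilon<\varepsilon_0$.*

We do not treat quadratic systems in two dimensions, or systems with several propagation speeds.

The proofs use a weighted energy, for which we first give a heuristic motivation. With $s=t-|x|$, the derivative of the interior wave is of size $\varepsilon^kt^{-\nu}s^{-1}$. An energy with weight $s^{1+\delta}$ therefore grows like a power of $t$. An energy with weight $s$ misses the decay $|u|\le C\varepsilon t^{-\nu}$ by a logarithmic factor. We use instead a weight $w\approx\min\{s^{4/3},\,s\log T\}$, which depends on the length $T$ of the time interval. In this norm the free wave has size $\varepsilon$ and the interior wave has size $\varepsilon^k\log T$.

Multipliers of the type we use go back to Morawetz, and fractional versions appear in Lindblad and Sterbenz [16]. A combination of the $r^p$-weighted estimate [2] with Alinhac's ghost weight [1] is the main tool of [18]. The top order energy estimate follows [14]. What is new is the choice of $w$, and the control of the error terms by the growing $\dot H^{1/4}$ norm.

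Theorem 1.1 is proved in Section 2 and Theorem 1.2 in Section 3.

## 2. Proof of Theorem 1.1

We use the standard local theory; see [7, Chapter 6] and [19, Chapter I], whose proofs apply to symmetric systems. For small $\varepsilon$ there is a unique smooth solution. It vanishes for $|x|\ge t+R$ if the data vanish for $|x|\ge R$. It can be continued as long as $\sum_{|a|\le2}\|\partial^au\|_{L^\infty}$ stays below a small constant determined by $F$.

After a dilation and a time translation, which preserve our hypotheses, we may assume that the data are given at $t=2$ and supported in $|x|\le1$. Write $x=r\omega$ with $r=|x|$, and $s=t-r$. Then the solution vanishes for $s\le1$.

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^n)$ and $\|\cdot\|_\omega$ for that of $L^2(S^{n-1})$. Let $\Gamma$ denote the fields $\partial_\alpha$, $x_i\partial_j-x_j\partial_i$, $t\partial_i+x_i\partial_t$ and $t\partial_t+x\cdot\nabla$, and set $|v|_l=\sum_{|a|\le l}|\Gamma^av|$. For smooth $v$ vanishing for $s\le1$, the following facts are classical [7], [10]:
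$$
|\square\Gamma^av|\le C|\square v|_{|a|},\qquad \sum_{|a|\le l}|\partial\Gamma^av|\approx|\partial v|_l,\qquad s|\partial v|_l\le C|v|_{l+1}, \tag{2.1}
$$
$$
t^\nu s^{1/2}|v|\le C\big\||v|_2\big\|,\qquad \sup_\omega|v(t,r\omega)|\le C\big\||v|_2(t,r\,\cdot)\big\|_\omega. \tag{2.2}
$$
For such $v$ we also have the Hardy inequalities
$$
\|s^{-1}v\|\le2\|\partial_rv\|,\qquad \|s^{-1/4}v\|\le C\|v\|_{\dot H^{1/4}}. \tag{2.3}
$$
The first follows by writing $s^{-2}=\partial_r s^{-1}$ and integrating by parts. For the second, restrict the integral in $\|v\|_{\dot H^{1/4}}^2=C\iint|v(x)-v(y)|^2|x-y|^{-n-1/2}dxdy$ to $|x|<t<|y|$. Finally, we need the trace inequality ([3], [12]; see also [6, Section 4])
$$
\sup_{r>0}r^{\nu-1/4}\|\varphi(r\,\cdot)\|_\omega\le C\|\varphi\|_{\dot H^{3/4}(\mathbb R^n)},\qquad n\ge2. \tag{2.4}
$$

Fix $T\ge3$, put $\Lambda=\log T$, and define $w$ by
$$
\frac1{w(\sigma)}=\frac1{\sigma^{4/3}}+\frac1{\Lambda\sigma},\qquad \sigma>0. \tag{2.5}
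$$
Then $w$ is increasing and $w(\sigma)/\sigma^2$ is decreasing. For $\sigma\ge1$, uniformly in $T$,
$$
\frac\sigma2\le w(\sigma)\le\min\{\sigma^{4/3},\Lambda\sigma\},\qquad |w^{(l)}(\sigma)|\le C\frac{w(\sigma)}{\sigma^l}\quad(l\le3),\qquad \int_1^T\frac{d\sigma}{w(\sigma)}\le4. \tag{2.6}
$$
With $y=\sigma^{1/3}/\Lambda$ we have
$$
w'(\sigma)=\Lambda\Big(1-\frac2{3(1+y)}-\frac1{3(1+y)^2}\Big).
$$
This is an increasing concave function of $y$, and $y$ is concave in $\sigma$. Hence $w'$ is concave.

For a function $\Phi(t,\cdot)$ vanishing for $s\le1$, with $t\le T$, set
$$
\|\Phi\|_w=\|w(s)^{1/2}\Phi\|,\qquad \|\Phi\|_*=\int_0^\infty r^\nu\|\Phi(t,r\,\cdot)\|_\omega\,dr.
$$
By (2.6) and the Schwarz inequality,
$$
\|\Phi\|_*\le2\|\Phi\|_w. \tag{2.7}
$$
Both theorems depend on the following linear estimates.

**Lemma 2.1.** *Let $2<T'\le T$, and let $v\in C^\infty([2,T']\times\mathbb R^n)$ vanish for $s\le1$. Put $\Phi=\square v$ and $A=\|\partial v(2)\|$. Then, for $2\le t\le T'$,*
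$$
\|v(t)\|_{\dot H^{1/4}}\le CA+C\int_2^t\tau^{1/4}\|\Phi(\tau)\|_*\,d\tau. \tag{2.8}
$$
*If in addition $\|\Phi(t)\|_w\le M/t$ on $[2,T']$, then*
$$
\|\partial v(t)\|_w\le C(A+\Lambda M). \tag{2.9}
$$
*The constant $C$ depends only on $n$.*

### 2.1. Proof of (2.8)

This is a form of the estimate of Li and Zhou [12] used in [6]. By (2.4) and duality,
$$
\|\Phi(\tau)\|_{\dot H^{-3/4}}\le C\int_0^\tau r^{\nu+1/4}\|\Phi(\tau,r\,\cdot)\|_\omega\,dr\le C\tau^{1/4}\|\Phi(\tau)\|_*.
$$
In the same way $\|\partial_tv(2)\|_{\dot H^{-3/4}}\le CA$. The Poincaré inequality gives $\|v(2)\|_{\dot H^{1/4}}\le CA$. Now (2.8) follows from the energy inequality in $\dot H^{1/4}\times\dot H^{-3/4}$. $\square$

### 2.2. Proof of (2.9)

By (2.3), (2.7) and (2.8), we have $\|v(t)\|\le C(At^{1/4}+Mt^{1/2})$. We apply the bound $w(t)\le t^{4/3}$ to the first term and $w(t)\le\Lambda t$ to the second. This gives
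$$
U(t):=\frac{w(t)^{1/2}}t\|v(t)\|\le C\big(At^{-1/12}+\Lambda^{1/2}M\big). \tag{2.10}
$$
All terms of order zero below will be estimated by $U$.

Write $L_\pm=\partial_t\pm\partial_r$, $w_\pm=w(t\pm r)$ and $w'_\pm=w'(t\pm r)$. On the support of $v$,
$$
w_-\le w(t)\le w_+\le4w(t),\qquad s^2w_+\le4t^2w_-, \tag{2.11}
$$
and $w_-\ge w(t)/4$ if $r\le t/2$.

*The multiplier identity.* The function $\psi=r^\nu v$ satisfies
$$
L_+L_-\psi+r^{-2}\big(\nu(\nu-1)\psi-\Delta_\omega\psi\big)=r^\nu\Phi.
$$
Set
$$
X=w_+L_++w_-L_-,\qquad Q=r^{-2}\big(|\nabla_\omega\psi|^2+\nu(\nu-1)\psi^2\big),\qquad P_\pm=w_\pm(L_\pm\psi)^2+w_\mp Q.
$$
We multiply the equation by $2X\psi$, and write $\equiv$ for equality after integration over $S^{n-1}$. Since $L_\mp w_\pm=0$, the first term gives $L_-(w_+(L_+\psi)^2)+L_+(w_-(L_-\psi)^2)$. The second gives $r^{-2}X(r^2Q)$. Therefore
$$
L_-P_++L_+P_-+2\mu Q\equiv2r^\nu\Phi\,X\psi,\qquad \mu:=\frac{w_+-w_-}r-w'_+-w'_-. \tag{2.12}
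$$

The quantity $r\mu$ is the error of the trapezoidal rule for $\int_{t-r}^{t+r}w'$. As $w'$ is concave, $\mu\ge0$. For $r\le t/2$, the bound on $w'''$ gives $\mu\le Cr^2w(t)/t^3$. For $r\ge t/2$ the same bound follows from $\mu\le w_+/r$. Since $\nu(\nu-1)\ge-1/4$, we obtain
$$
r^{-2\nu}\mu Q\ge-C\,w(t)\,t^{-3}v^2. \tag{2.13}
$$

*A correction near the origin.* For $n=2$ the densities $P_\pm$ are not positive, and they contribute a boundary term at $r=0$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put
$$
\Theta=\frac\nu2\,\chi(r/t)\,(w_++w_-)\,r^{2\nu-1}v^2,\qquad \tilde P_\pm=P_\pm\mp L_\pm\Theta.
$$
Since $L_+$ and $L_-$ commute, (2.12) remains true with $\tilde P_\pm$ in place of $P_\pm$. For $r\le t/4$, a direct computation gives
$$
r^{-2\nu}\tilde P_\pm=w_\pm(L_\pm v)^2+w_\mp\frac{|\nabla_\omega v|^2}{r^2}+\nu\,\frac{w_+-w_-}r\,vL_\pm v\pm\frac\nu{r^2}\Big(\frac{w_+-w_-}2-rw'_\pm\Big)v^2.
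$$
The last bracket is $O(r^2w(t)/t^2)$. In particular $\tilde P_\pm\to0$ as $r\to0$. For $t/4\le r\le t/2$ we expand the definition of $\tilde P_\pm$ and use (2.6). Together these show that, for all $r\le t/2$,
$$
r^{-2\nu}\tilde P_\pm=w_\pm(L_\pm v)^2+w_\mp\frac{|\nabla_\omega v|^2}{r^2}+O\Big(\frac{w(t)}t|v||L_\pm v|+\frac{w(t)}{t^2}v^2\Big).
$$
For $r\ge t/2$ we have $\Theta=0$, so that
$$
r^{-2\nu}\tilde P_\pm=w_\pm\Big(L_\pm v\pm\frac\nu rv\Big)^2+w_\mp\frac{|\nabla_\omega v|^2+\nu(\nu-1)v^2}{r^2}.
$$

Let $D=L_++\nu/t$. For $r\ge t/2$ we write $L_+v+\frac\nu rv=Dv+\frac{\nu s}{rt}v$, and note that $w_+s^2/(rt)^2\le Cw_-/t^2$ by (2.11). Thus in both regions
$$
r^{-2\nu}\tilde P_+\ge\tfrac12w_+(Dv)^2-Cw_-t^{-2}v^2, \tag{2.14}
$$
$$
r^{-2\nu}(\tilde P_++\tilde P_-)\ge C^{-1}w_-|\partial v|^2-Cw(t)\,t^{-2}v^2. \tag{2.15}
$$

*Estimate of the source.* We have
$$
r^{-\nu}X\psi=w_+Dv+w_-L_-v+\nu\Big(\frac{w_+-w_-}r-\frac{w_+}t\Big)v.
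$$
The bracket is $O(w(t)/t)$ for $r\le t/2$. For $r\ge t/2$ we write it as $w_+s/(rt)-w_-/r$. By (2.11), it is $O((w(t)w_-)^{1/2}/t)$ in both cases. Hence, for any $1\le\rho\le5$,
$$
2\rho\,r^{-\nu}|\Phi\,X\psi|\le\frac{w_+}{w_-}(Dv)^2+Cw(t)w_-\Phi^2+Cw_-^{1/2}|\Phi|\Big(w_-^{1/2}|\partial v|+\frac{w(t)^{1/2}}t|v|\Big). \tag{2.16}
$$

*Integration.* Take the ghost weight $\rho=1+\int_s^Td\sigma/w(\sigma)$. By (2.6), $1\le\rho\le5$ on the support of $v$. Also $L_+\rho=0$ and $L_-\rho=-2/w_-$. So (2.12) becomes
$$
L_-(\rho\tilde P_+)+L_+(\rho\tilde P_-)+\frac2{w_-}\tilde P_++2\rho\mu Q\equiv2\rho\,r^\nu\Phi\,X\psi.
$$
We integrate this with respect to $dr\,d\omega\,dt$. There is no boundary term at $r=0$, and the term at $t=2$ is $O(A^2)$. By (2.14), the term $2\tilde P_+/w_-$ absorbs the first term of (2.16), with an error $Ct^{-2}v^2\le Cw(t)t^{-3}v^2$. Set $V(t)=\|\partial v(t)\|_w$. Using (2.13) and (2.15), we arrive at
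$$
V(t)^2\le CA^2+CU(t)^2+C\int_2^t\Big(\frac{U^2}\tau+w(\tau)\|\Phi\|_w^2+\|\Phi\|_w(V+U)\Big)d\tau.
$$
By (2.10) and the hypothesis on $\Phi$,
$$
\int_2^{T'}\frac{U^2}\tau\,d\tau\le C(A^2+\Lambda^2M^2),\qquad \int_2^{T'}w(\tau)\|\Phi\|_w^2\,d\tau\le\Lambda^2M^2,\qquad \int_2^{T'}\|\Phi\|_w\,d\tau\le\Lambda M.
$$
Consequently $\sup V^2\le C(A+\Lambda M)^2+C\Lambda M\sup V$, which proves (2.9). $\square$

### 2.3. Proof of Theorem 1.1

Define
$$
E(t)=\big\||\partial u(t)|_{10}\big\|,\qquad W(t)=\big\||\partial u(t)|_9\big\|_w.
$$
Computing time derivatives from the equation, we find $E(2)+W(2)\le C\varepsilon$. Suppose that the solution exists on $[2,T']$ for some $T'\le T$, and that
$$
E(t)+W(t)\le K\varepsilon\qquad(2\le t\le T'). \tag{2.17}
$$
The constant $K$ will be fixed later, and $K\varepsilon$ is assumed small. Constants $C$ do not depend on $K$, $\varepsilon$, $T$ or $T'$. We put $\eta=(K\varepsilon)^{k-1}$ and split $F=F_0+G_0$, where $G_0=G(u,0)$. Condition (1.5) is not used until the last step.

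*Decay of $u$.* If $v$ vanishes for $s\le1$, integration from the boundary of its support gives $r^\nu\|v(t,r\,\cdot)\|_\omega\le\|\partial_rv\|_*$. By (2.1) and (2.7), therefore,
$$
r^\nu\big\||u|_9\big\|_\omega\le CW,\qquad \big\||u|_9\big\|\le Ct^{1/2}W. \tag{2.18}
$$
Let $\lambda=|u|_7$. We use the first inequality of (2.2) for $r\le t/4$ and the second for $r\ge t/4$. Since $\nu(k-1)=1$, we get
$$
\lambda\le CK\varepsilon\,t^{-\nu},\qquad \lambda^{k-1}\le C\eta/t,\qquad s|\partial u|_6\le C\lambda. \tag{2.19}
$$

*Estimate of $F_0$.* By (1.3) and Taylor's formula, $F_0$ is a finite sum of products. Each consists of a smooth function of $(u,\partial u)$, $k-1$ components of $(u,\partial u)$, and one component of $\partial u$ or $\partial^2u$. When at most ten vector fields are applied, at most one factor receives more than five. Hence
$$
|F_0|_9\le C\lambda^{k-1}\big(|\partial u|_9+|\partial^2u|_9\big)+C\lambda^{k-2}|\partial u|_6|u|_9. \tag{2.20}
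$$
By (2.1) and $w(s)\le s^2$, we have $\||\partial^2u|_9\|_w\le CE$. So the first term of (2.20) has $\|\cdot\|_w$-norm at most $C\eta K\varepsilon/t$.

For the second term we claim that
$$
\big\||\partial u|_6|u|_9\big\|_w\le Ct^{-\nu}W^2.
$$
In the region $r\ge t/4$, place $|u|_9$ in $L^\infty_rL^2_\omega$ by (2.18), and $w^{1/2}|\partial u|_6$ in $L^2_rL^\infty_\omega$ by (2.2). In the region $r\le t/4$, apply the first inequality of (2.2) to $\chi(r/t)\Gamma^a\partial u$ with $|a|\le6$. Since $w(s)\approx w(t)$ on the support of the cutoff, this gives $w^{1/2}|\partial u|_6\le Ct^{-\nu-1/2}W$. The second inequality of (2.18) then completes the proof of the claim. Together with (2.19), we obtain
$$
\big\||F_0|_9\big\|_w\le C\eta K\varepsilon/t. \tag{2.21}
$$

*Estimate of $E$.* Let $|a|\le10$ and $R_a=\square\Gamma^au-h^{\alpha\beta}\partial_\alpha\partial_\beta\Gamma^au$. The terms containing twelve derivatives of $u$ cancel. The expansion leading to (2.20) therefore gives
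$$
|R_a|\le C\lambda^{k-1}|\partial u|_{10}+C\lambda^{k-2}|\partial u|_6|u|_{10}+C|G_0|_{10}.
$$
By (2.19) and (2.3), the first two terms have $L^2$-norm at most $C\eta E/t$. Moreover $|h|+|\partial h|\le C\eta/t$. As $h$ is small and symmetric, the usual energy inequality yields
$$
E(t)\le C\varepsilon+C\int_2^t\Big(\frac\eta\tau E(\tau)+\big\||G_0|_{10}\big\|\Big)d\tau. \tag{2.22}
$$

*Conclusion.* Take $T=\exp(c\varepsilon^{1-k})$, with $c$ so small that $\eta\Lambda=cK^{k-1}\le1$. By (1.5) and (2.19),
$$
|G_0|_l\le C\lambda^{2k-2}|u|_l\le C\eta^2t^{-2}|u|_l\qquad(l\le10).
$$
Hence (2.3), (2.6) and (2.18) give
$$
\big\||G_0|_{10}\big\|\le C\eta^2E/t,\qquad \big\||G_0|_9\big\|_w\le C\Lambda^{1/2}\eta^2K\varepsilon/t\le C\eta K\varepsilon/t.
$$
Apply Gronwall's inequality to (2.22). Apply (2.9) to the components of $\Gamma^au$, $|a|\le9$, with $M=C\eta K\varepsilon$. The result is
$$
E(t)+W(t)\le C_0\,\varepsilon\,e^{C_0\eta\Lambda}+C_0\,\eta\Lambda\,K\varepsilon
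$$
for some constant $C_0$.

We first fix $K\ge8C_0$ so large that (2.17) holds strictly at $t=2$. Next we take $c$ so small that the right-hand side above is at most $K\varepsilon/2$. Finally we take $\varepsilon_0$ so small that $T\ge3$ and $K\varepsilon$ is as small as required. By continuity, (2.17) and (2.19) persist, and the solution continues up to time $T$. Undoing the initial normalization only changes $c$ and $\varepsilon_0$. $\square$

## 3. Proof of Theorem 1.2

Now $n=2$, $k=3$ and $\nu=1/2$. We keep the notation of Section 2. Under (2.17), the estimates (2.18)–(2.22) remain valid. The bound (2.19) is too crude for the quartic term $G_0$, because the interior wave has size $\varepsilon^3$ rather than $\varepsilon$. As in [6], we therefore follow the growing norm
$$
Z(t)=\sum_{|a|\le9}\|\Gamma^au(t)\|_{\dot H^{1/4}}.
$$

**Lemma 3.1.** *Assume (2.17) and $G(u,0)=O(|u|^4)$. Then*
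$$
\big\|s^{1/2}|G_0|_9\big\|+\big\||G_0|_9\big\|_*\le Ct^{-3/2}Z^4,\qquad \big\||G_0|_{10}\big\|\le Ct^{-5/4}Z^3E. \tag{3.1}
$$

### 3.1. Proof of Lemma 3.1

The function $\zeta=((t^2-r^2)/t)^{-1/4}$ is smooth for $s\ge1$. There it satisfies $\zeta\approx s^{-1/4}$ and $|\zeta|_2\le C\zeta$. We use (2.3), and apply the first inequality of (2.2) to $\zeta\Gamma^au$ with $|a|\le7$. This gives
$$
\big\|s^{-1/4}|u|_9\big\|\le CZ,\qquad s^{1/4}|u|_7\le Ct^{-1/2}Z. \tag{3.2}
$$
Also $|G_0|_l\le C|u|_5^3|u|_l$ for $l\le10$. Consequently
$$
s^{1/2}|G_0|_9\le Ct^{-3/2}Z^3s^{-1/4}|u|_9,\qquad |G_0|_{10}\le Ct^{-5/4}Z^3s^{-1}|u|_{10}.
$$
By (3.2) and (2.3), the two $L^2$ bounds in (3.1) follow.

It remains to estimate $\||G_0|_9\|_*$. By the Schwarz inequality, the part $r\le t/2$ is at most $C\|s^{1/2}|G_0|_9\|$. In the part $r\ge t/2$ we estimate two factors $|u|_5$ by (3.2), and the third by the Sobolev inequality on the circle. This part is then at most
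$$
Ct^{-1/2}\cdot t^{-1}Z^2\int_0^\infty\big\|s^{-1/4}|u|_7\big\|_\omega\,\big\|s^{-1/4}|u|_9\big\|_\omega\,r\,dr\le Ct^{-3/2}Z^4.\qquad\square
$$

### 3.2. Proof of Theorem 1.2

Take $T=c\varepsilon^{-18}$ with $0<c<1$, so that $\Lambda\le18\log(1/\varepsilon)$. In addition to (2.17), assume that
$$
Z(t)\le K_1(\varepsilon+\varepsilon^3t^{1/4})\qquad(2\le t\le T'). \tag{3.3}
$$
Put $\delta=\varepsilon+c^{1/2}$. Since $\varepsilon^9T^{1/2}=c^{1/2}$, we have
$$
t^{-1/2}Z^4\le CK_1^4\,\delta\,\varepsilon^3,\qquad \int_2^{T'}t^{-5/4}Z^3\,dt\le CK_1^3\,\delta. \tag{3.4}
$$
We combine (2.21), (3.1) and (3.4), using (2.7) and $w(s)\le\Lambda s$. This gives
$$
t\big\||F|_9\big\|_*\le C(K^3+K_1^4\delta)\,\varepsilon^3,\qquad t\big\||F|_9\big\|_w\le C(K^3+\Lambda^{1/2}K_1^4\delta)\,\varepsilon^3.
$$
We insert these bounds into (2.8) and (2.9), and apply Gronwall's inequality to (2.22). For some constant $C_1$ independent of $K$, $K_1$, $c$ and $\varepsilon$, we obtain
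$$
\begin{aligned}
Z(t)&\le C_1\varepsilon+C_1(K^3+K_1^4\delta)\,\varepsilon^3t^{1/4},\\
W(t)&\le C_1\varepsilon+C_1\Lambda(K^3+\Lambda^{1/2}K_1^4\delta)\,\varepsilon^3,\\
E(t)&\le C_1\varepsilon\exp\big(C_1K^2\varepsilon^2\Lambda+C_1K_1^3\delta\big).
\end{aligned}
$$

Fix $K\ge8C_1$ and then $K_1\ge2C_1(K^3+1)$, both so large that (2.17) and (3.3) hold strictly at $t=2$. Choose $c$ and $\varepsilon_0$ so small that $K_1^4\delta\le1$ and $C_1K_1^3\delta\le1/4$. Since $\varepsilon^2\Lambda^{3/2}\to0$ as $\varepsilon\to0$, after decreasing $\varepsilon_0$ we have
$$
E+W\le K\varepsilon/2,\qquad Z\le\tfrac12K_1(\varepsilon+\varepsilon^3t^{1/4})\qquad\text{on }[2,T'].
$$
By continuity, (2.17) and (3.3) persist, and the solution exists up to time $T=c\varepsilon^{-18}$. $\square$
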